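\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\SSS}{{\sf S}}
\newcommand{\Par}{{\mathscr P}}
\newcommand{\sgn}{\mathtt{sgn}}

\begin{document}

\title[Dimension bounds via Gram matrices]{{\bf Dimension bounds for irreducible representations of symmetric groups via triangular Gram matrices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kleshchev--Morotti--Tiep lower bound for dimensions of irreducible modular representations of symmetric groups, and strengthen it. The argument works directly with polytabloids and needs no branching rules, decomposition numbers or induction.
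\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\F$ of characteristic $p>0$. The irreducible modules $D^\la$ over the group algebra $\F\SSS_n$ of the symmetric group are labeled by the set $\Par_p(n)$ of $p$-regular partitions of $n$, see \cite{JamesBook}. We write $\la=(n-m,\mu)$ when the first row of $\la$ has length $n-m$ and the other rows form the partition $\mu$ of $m$. If $\la$ is $p$-regular then so is $\mu$.

Put $\de_2:=1$, $\de_p:=0$ for odd $p$, and
$$
C^p_m(n):=p^m\binom{n/p-\de_p}{m}=\frac1{m!}\prod_{i=0}^{m-1}\bigl(n-(\de_p+i)p\bigr).
$$
Our goal is a simple proof of the first main theorem of Kleshchev, Morotti and Tiep \cite{KMT}:

\begin{MainTheorem}\label{TA}
If $m\geq 4$, $n\geq p(\de_p+m-2)$ and $\la=(n-m,\mu)\in\Par_p(n)$, then
$$\dim D^\la\geq C^p_m(n).$$
\end{MainTheorem}

The proof in \cite{KMT} is an induction based on Kleshchev's modular branching rules, with a separate analysis of Jantzen--Seitz partitions and of basic spin modules. It starts from James' bound \cite{JamesDim} for $m=4$ and the tables in \cite{JamesBook}. We use none of these. Instead we exhibit vectors in the Specht module whose matrix of inner products is block triangular, with invertible diagonal blocks. This gives two stronger bounds. Set
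$$
B_m(n):=\binom nm-2\binom n{m-1}+\binom n{m-2}.
$$

\begin{MainTheorem}\label{TB}
If $m\geq 2$, $n\geq 2m$ and $\la=(n-m,\mu)\in\Par_p(n)$, then
$$\dim D^\la\geq B_m(n)\,\dim D^\mu.$$
\end{MainTheorem}

For $m=2,3,4$, the polynomials $B_m(n)$ are exactly the lower bounds of James \cite{JamesDim}. Theorem~\ref{TB} implies Theorem~\ref{TA} for odd $p$. The case $p=2$ follows from:

\begin{MainTheorem}\label{TC}
If $p=2$, $m\geq 1$, $n>2m$ and $\la=(n-m,\mu)\in\Par_2(n)$, then
$$\dim D^\la\geq 2^m\binom{\lfloor (n-1)/2\rfloor}{m}\dim D^\mu.$$
\end{MainTheorem}

By \cite[Theorem 1]{JamesDim}, $\dim D^{(n-m,\mu)}\sim (n^m/m!)\dim D^\mu$ as $n\to\infty$, so Theorems~\ref{TB} and~\ref{TC} are asymptotically sharp for every fixed $\mu$. Other explicit estimates appear in \cite[Theorem 5.1]{GLT}, \cite{Mu} and \cite[Theorem C]{KLT}. The paper \cite{KMT} also contains exponential bounds valid for all $\la$; these are independent of Theorem~\ref{TA} and are not treated here. The sources of our techniques are discussed in Remark~\ref{RCredit}.

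\section{Main results}

\subsection{Preliminaries on Specht modules}
All the representation theory we need is recalled in this paragraph, see \cite[\S\S4, 11]{JamesBook}. The permutation module $M^\la$ has a basis of $\la$-tabloids $\{t\}$. Declaring this basis orthonormal defines an $\SSS_n$-invariant symmetric bilinear form $\langle\cdot,\cdot\rangle$. The Specht module $S^\la\subseteq M^\la$ is spanned by the polytabloids
$$e_t=\sum_{g\in C_t}\sgn(g)\{gt\},$$
where $t$ is any $\la$-tableau and $C_t$ is its column stabilizer. For $p$-regular $\la$, the module $D^\la$ is the quotient of $S^\la$ by the radical of the form on $S^\la$, and it is non-zero \cite[Theorem 11.1]{JamesBook}. In particular, for any vectors $y_i,z_j\in S^\la$ we have
\begin{equation}\label{ERank}
\dim D^\la\geq \operatorname{rank}\bigl(\langle y_i,z_j\rangle\bigr)_{i,j}.
\end{equation}

From now on $\la=(n-m,\mu)\in\Par_p(n)$. Choose a set $U\subseteq S^\mu$ which maps bijectively onto a basis of $D^\mu$. Then
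$$G:=\bigl(\langle u,v\rangle\bigr)_{u,v\in U}$$
is an invertible matrix of size $\dim D^\mu\geq 1$.

Let $[n]:=\{1,\dots,n\}$. For an $m$-subset $A=\{a_1<\dots<a_m\}$ of $[n]$, let $M_A\subseteq M^\la$ be the span of the tabloids with first row $[n]\setminus A$. Then $M^\la$ is the orthogonal direct sum of the $M_A$. Replacing each entry $i$ of a $\mu$-tabloid by $a_i$, and adding $[n]\setminus A$ as a new first row, defines an isometry
$$M^\mu\to M_A,\qquad u\mapsto u_A.$$

The {\em weight} of an arbitrary subset $A\subseteq[n]$ is the rational number
$$w(A):=\sum_{a\in A}2^{-a}.$$
It is additive on disjoint unions, and distinct subsets have distinct weights. We put
$$
M_{<A}:=\bigoplus_{w(B)<w(A)}M_B,\qquad M_{>A}:=\bigoplus_{w(B)>w(A)}M_B.
$$

\subsection{Properties of matchable sets}
Call an $m$-subset $A\subseteq[n]$ {\em right} (resp. {\em left}) {\em matchable} if there is an injection $f:A\to[n]\setminus A$ with $f(a)>a$ (resp. $f(a)<a$) for all $a\in A$.

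\begin{Lemma}\label{LLift}
Let $u\in S^\mu$.
\begin{enumerate}
\item[{\rm (i)}] If $A$ is right matchable, then $S^\la$ contains a vector $u_A^-\in u_A+M_{<A}$.
\item[{\rm (ii)}] If $A$ is left matchable, then $S^\la$ contains a vector $u_A^+\in u_A+M_{>A}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By linearity we may assume that $u=e_s$ for a $\mu$-tableau $s$. Replace each entry $i$ of $s$ by $a_i$, and extend the result to a $\la$-tableau $t$ by adding a first row as follows. Above a column with largest entry $a$ put $f(a)$, and fill the rest of the row with the unused elements of $[n]\setminus A$. In every column of $t$ the top entry is now the largest.

The elements of $C_t$ which fix the first row pointwise contribute exactly $u_A$ to $e_t$. For any other $g\in C_t$ we have $\{gt\}\in M_{gA}$, where $gA$ arises from $A$ by exchanging, in one or more columns, one entry for the top entry of that column. Hence $w(gA)<w(A)$, and we take $u_A^-:=e_t$.

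(ii) Put $f(a)$ above the column with smallest entry $a$. Every top entry is then the smallest in its column, and the same argument gives $w(gA)>w(A)$.
\end{proof}

We fix a choice of the vectors $u_A^\pm$ whenever they exist.

\begin{Lemma}\label{LCount}
If $m\geq2$ and $n\geq 2m$, then at least $B_m(n)$ of the $m$-subsets of $[n]$ are both left and right matchable.
\end{Lemma}

\begin{proof}
Encode $A$ by the $n$-step walk on $\mathbb Z$ from $0$ to $h:=n-2m\geq 0$ whose $i$th step is $-1$ if $i\in A$, and $+1$ otherwise. If the walk avoids $-1$, then for each $j$ its $j$th down step comes after its $j$th up step, so $A$ is left matchable. If it avoids $h+1$, then counting steps from the end shows in the same way that $A$ is right matchable.

There are $\binom nm$ walks in all. Reflection in $-1$ of the part before the first visit to $-1$ identifies the walks visiting $-1$ with all $n$-step walks from $-2$ to $h$. So there are $\binom n{m-1}$ of them. Reflection in $h+1$ of the part after the last visit to $h+1$ shows that $\binom n{m-1}$ walks visit $h+1$. Finally, applying both reflections to the $\binom n{m-2}$ walks from $-2$ to $h+2$ gives distinct walks from $0$ to $h$ which visit both $-1$ and $h+1$. By inclusion--exclusion, at least $B_m(n)$ walks avoid both points.
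\end{proof}

\subsection{Proof of Theorem~\ref{TB}}
Let $A,B$ run over the $m$-subsets which are both left and right matchable, listed by increasing weight, and let $u,v\in U$. By Lemma~\ref{LLift} and the orthogonality of the decomposition of $M^\la$,
$$
\langle u_A^-,v_B^+\rangle=
\begin{cases}
0&\text{if $w(A)<w(B)$,}\\
\langle u,v\rangle&\text{if $A=B$.}
\end{cases}
$$
So these inner products form a block triangular matrix with all diagonal blocks equal to $G$. By Lemma~\ref{LCount} there are at least $B_m(n)$ such blocks, and \eqref{ERank} gives the theorem. \qed

\subsection{Proof of Theorem~\ref{TC}}
Let $\Omega$ be the set of even numbers in $[n-1]$, so that $|\Omega|=\lfloor (n-1)/2\rfloor$. Every $m$-subset $A\subseteq\Omega$ is right matchable via $a\mapsto a+1$. For $J\subseteq\Omega$ define
$$x_J:=\prod_{a\in J}\bigl(1+(a-1,a)\bigr)\in\F\SSS_n.$$
The transpositions $(a-1,a)$ here are disjoint, so the $x_J$ commute and are self-adjoint for the form. As $p=2$, the product $x_Jx_K$ is $0$ if $J\cap K\neq\varnothing$; otherwise it is $x_{J\cup K}$.

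If $B$ contains neither $a-1$ nor $a$, then $(a-1,a)$ acts trivially on $M_B$, so $1+(a-1,a)$ annihilates $M_B$. Thus $x_JM_B\neq0$ forces $B$ to meet $\{a-1,a\}$ for every $a\in J$, whence $w(B)\geq w(J)$. For an $m$-subset $A\subseteq \Omega$ and $u\in U$, Lemma~\ref{LLift}(i) now gives
\begin{equation}\label{EKill}
x_Au_A^-=x_Au_A,\qquad\text{and}\qquad x_Ju_A^-=0\ \text{ if }\ w(J)>w(A).
\end{equation}
Therefore, for $u,v\in U$,
\begin{equation}\label{EDiag}
\langle x_Au_A^-,v_A^-\rangle=\langle u_A,x_Av_A^-\rangle=\langle u_A,x_Av_A\rangle=\langle u,v\rangle,
\end{equation}
where the last equality holds because no non-identity permutation occurring in $x_A$ stabilizes $A$.

There are $2^m\binom{|\Omega|}{m}$ pairs $(J,K)$ of disjoint subsets of $\Omega$ with $|J|+|K|=m$. List them so that $w(J)-w(K)$ is weakly increasing. Consider the matrix whose entry in row $(J,K,u)$ and column $(J',K',v)$, for $u,v\in U$, is
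$$
\langle x_J\,u^-_{J\cup K},\ x_{K'}\,v^-_{J'\cup K'}\rangle .
$$
If this entry is non-zero, then $x_Jx_{K'}$ annihilates neither $u^-_{J\cup K}$ nor $v^-_{J'\cup K'}$. So $J\cap K'=\varnothing$, and \eqref{EKill} applied to $x_{J\cup K'}$ yields
$$w(K')\leq w(K)\qquad\text{and}\qquad w(J)\leq w(J').$$
Hence either $(J,K)=(J',K')$ or $w(J)-w(K)<w(J')-w(K')$. The matrix is thus block triangular. Its diagonal blocks equal $G$ by \eqref{EDiag} with $A=J\cup K$, and \eqref{ERank} gives the theorem. \qed

\subsection{Proof of Theorem~\ref{TA}}
If $n\leq p(\de_p+m-1)$, then the last factor in the product defining $C^p_m(n)$ is non-positive and the others are non-negative, so $C^p_m(n)\leq 0$. We therefore let $n>p(\de_p+m-1)$. Then all the factors are positive, and $n>2m$ since $m\geq4$.

For $p=2$ we have $\lfloor (n-1)/2\rfloor\geq n/2-1>m-1$, so by Theorem~\ref{TC},
$$\dim D^\la\geq 2^m\binom{n/2-1}{m}=C^2_m(n).$$

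For $p\geq 3$ we have $C^p_m(n)\leq C^3_m(n)$ and $r:=n-3(m-1)\geq1$. Taking out common factors gives
\begin{align*}
m!\,B_m(n)&=\bigl((n-2m+2)^2-n-2\bigr)\prod_{i=0}^{m-3}(n-i),\\
m!\,C^3_m(n)&=r(r+3)\prod_{i=0}^{m-3}(n-3i).
\end{align*}
Now $n-i\geq n-3i>0$ for these $i$, and
$$
(n-2m+2)^2-n-2-r(r+3)=2(m-3)(r-1)+(m-4)(m+1)\geq0 .
$$
So $\dim D^\la\geq B_m(n)\geq C^3_m(n)\geq C^p_m(n)$ by Theorem~\ref{TB}. \qed

\begin{Remark}\label{RCredit}
Lemma~\ref{LLift} adapts the classical leading term argument for the linear independence of standard polytabloids \cite[\S8]{JamesBook}. The point here is to run it in two opposite directions and pair the results. Submatrices of Gram matrices, including triangular ones, have been used to estimate dimensions of simple modules over diagram monoids in \cite{KST,ST}. Elementary abelian subgroups generated by disjoint cycles, such as the one behind our elements $x_J$, underlie the notion of rank in \cite{KLT}.

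The walks in Lemma~\ref{LCount} are, up to an extra up step at each end, the bidirectional ballot sequences of \cite{Zhao}, and counting them by reflection is standard \cite[\S10.3]{Kr}. Walks in a strip also occur in Mathieu's exact dimension formula \cite{Ma}, which for two-row partitions applies when $\la_1-\la_2\leq p-2$. There the width of the strip is determined by $p$, while here it is $n-2m$ in every characteristic.
\end{Remark}

\end{document}
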